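\documentclass[12pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\mb}{\mathbf}
\newcommand{\mcal}{\mathcal}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rup}{\overline{\mathsf{R}}}
\newcommand{\Rlo}{\underline{\mathsf{R}}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\etal}{{\it et al.}}
\allowdisplaybreaks

\title{Sharper Capacity Results for Distributed Interference Cancellation in Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

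\begin{document}
\maketitle

\begin{abstract}
We study the $K$-user Gaussian multiple access channel in which each transmitter knows one of $K$ independent Gaussian interferences non-causally. Its capacity region was known to within $K(\log_2K+1/2)$ bits. We reduce this gap to $K/2$ bits, and prove that no scheme comes within $o(K)$ bits of our outer bound or of the earlier one. Measured in transmit power, the gap does not grow with $K$: we determine the region to within a factor of $20$ for all channel parameters. In the limit of strong interference we determine the region exactly, provided that every signal-to-noise ratio is at least $31.4$ dB. With equal powers, the sum capacity is then $\half\log_2(1/K+\SNR)$.
\end{abstract}

\section{Introduction}
A wireless transmitter often knows part of the interference that its receiver will see. For a single Gaussian link, interference known in advance costs no rate \cite{Costa83}. When the knowledge is scattered over several transmitters, each of them must handle its own part for the benefit of all, and there is a loss \cite{PZEK}. This paper asks how accurately that loss can be determined, in particular when there are many transmitters.

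The channel, known as the dirty multiple access channel (MAC), is
\begin{align*}
y=\sum_{i=1}^K x_i+\sum_{i=1}^K s_i+z,
\end{align*}
where $z\sim\mcal N(0,N_o)$ and $s_i\sim\mcal N(0,Q_i)$ are independent and white. Transmitter $i$ has a message $w_i$ of rate $R_i$ and is the only terminal that knows the sequence $s_i$. Its expected average power is at most $P_i$. We label the users so that $P_1\ge\dots\ge P_K$, and put $\SNR_i:=P_i/N_o$. As in \cite{PZEK,Wang}, the terminals may share common randomness $\Theta$. Our schemes use it only for dithering, and our converses allow any use of it. The capacity region, under average error probability, is denoted by $\mcal C$, or by $\mcal C(P)$ when the power vector varies.

\subsection{Related Works}
Wang \cite{Wang} treats arbitrary $K$, $P_i$ and $Q_i$. His main theorem gives inner and outer bounds on $R_k+\dots+R_K$ that differ by at most $(K-k+1)(\log K+\half)$ bits. To our knowledge this has remained the best result for the general channel.

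Philosof \etal\ \cite{PZEK} introduce lattice strategies for strong interference, $Q_i\to\infty$. For $K=2$ they find the capacity when $\sqrt{P_1P_2}-P_2\ge N_o$, and to within $0.167$ bit otherwise. For $K$ equal powers they place the sum capacity between $\half\log(1/K+\SNR)$ and $\half\log(1+\SNR)$. Zhu and Gastpar \cite{ZG} give further achievable regions, and Khina \etal\ \cite{KKE} treat multiple antennas as $\SNR\to\infty$. For two users and a single interference, Kotagiri and Laneman \cite{KL} combine dirty-paper coding with partial subtraction of the interference. Yang \etal\ \cite{YLSP} find the sum capacity and the corner points in that case.

\subsection{Main Contribution}
We prove four results.
\begin{itemize}
\item[1)] The gap of \cite{Wang} can be reduced from $\log K+\half$ bits per user to $\half$ bit per user (Theorem~\ref{thm_add}).
\item[2)] An explicit union of polymatroids lies between $\mcal C(P)$ and $\mcal C(20P)$ (Theorem~\ref{thm_pow}). This gap of about $13$ dB depends on neither the channel parameters nor $K$.
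\item[3)] If $\SNR_K\ge1369$, the capacity region under strong interference is determined exactly, for every $K$ and all power profiles (Theorem~\ref{thm_exact}). In particular, the term $1/K$ in the rate of \cite{PZEK} cannot be improved in this range.
\item[4)] On some channels the sum capacity is $\Omega(K)$ bits below our outer bound, and hence below that of \cite{Wang} (Theorem~\ref{thm_lin}). So the order of the gap in 1) is optimal for these outer bounds.
\end{itemize}

The layering by signal level comes from \cite{Wang}; see also \cite{BPT}. In \cite{Wang}, every user taking part in a layer adds a separate signal to it, and these signals accumulate as noise. We draw all layers from one chain of nested lattices, so that a single modulo operation per user serves all of them. The main new tool is the converse behind 3), which uses the score function to recover an approximate lattice structure from an arbitrary code.

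\subsection{Notations}
\begin{itemize}
\item The block length is $N$, and boldface letters are vectors in $\mathbb R^N$. We write $\mb u_i:=\mb x_i+\mb s_i$ and $W:=(w_1,\dots,w_K,\Theta)$.
\item We put $\ip{\mb a}{\mb b}:=\frac1N\E[\mb a^T\mb b]$ and $\|\mb a\|^2:=\ip{\mb a}{\mb a}$. Entropies and mutual informations are also divided by $N$.
\item $\log$ has base $2$, $x^+:=\max\{x,0\}$, $\log^+x:=(\log x)^+$, and $\gamma(t):=\half\log(2\pi\ee t)$.
\end{itemize}
We often use the maximum entropy bound $h(\mb a|\mb b)\le\gamma(\|\mb a-\phi(\mb b)\|^2)$, valid for any function $\phi$. For a white Gaussian $\mb g$ independent of $W$, it gives
\begin{align}
I(\mb g;\mb b|W)\ge-\half\log\lp1-\frac{\ip{\mb g}{\mb b}^2}{\|\mb g\|^2\|\mb b\|^2}\rp.\label{eq_corr}
\end{align}

\subsection{Paper Organization}
Section~\ref{sec_scheme} describes the coding scheme. Sections~\ref{sec_add} and~\ref{sec_pow} bound the gap in rate and in power. Section~\ref{sec_exact} treats strong interference and deduces the lower bound on the gap. Section~\ref{sec_end} concludes, and the longer proofs are in the appendices.

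\section{Nested Modulo-Lattice Scheme}\label{sec_scheme}
\subsection{A Primer on Lattice Chains}
We use the following result of Nam, Chung and Lee.

\begin{lemma}[{\cite[Theorem 2]{NCL}}]\label{lem_chain}
Let $L$ range over a finite set of positive numbers. There are lattices $\Lambda_L\subset\mathbb R^N$, with $\Lambda_{L'}\subseteq\Lambda_L$ for $L'\ge L$, such that as $N\to\infty$ each $\Lambda_L$ is Rogers-good and Poltyrev-good, and its second moment tends to $L$ from below.
\end{lemma}

Let $\mcal V_L$ be the Voronoi region of $\Lambda_L$. Rogers-goodness implies that $\mcal V_L$ has volume $(2\pi\ee L)^{N/2}2^{o(N)}$ and lies in a ball of radius $\sqrt{NL}\,(1+o(1))$. So the uniform density on $\mcal V_L$ is at most $2^{o(N)}$ times the $\mcal N(0,LI)$ density. Poltyrev-goodness implies that white Gaussian noise of variance less than $A$ leaves $\mcal V_A$ with exponentially small probability. Together they give the following fact.
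\begin{itemize}
\item[(F)] Let $\mb z$ and $\mb e_i\sim\mathrm{Unif}(\mcal V_{L_i})$ be independent. If $N_o+\sum_i\alpha_i^2L_i<A$, then $\mb z+\sum_i\alpha_i\mb e_i\in\mcal V_A$ with probability tending to one.
\end{itemize}

\subsection{Overall Architecture and Achievable Rates}
The scheme has layers $[A_j,B_j]$, where $0<A_1<B_1\le A_2<B_2\le\cdots$. Each layer is \emph{owned} by one user. User $i$ chooses a fraction $\beta_i\in[0,1]$ of its interference to subtract, and a \emph{threshold} $L_i\ge0$. It causes no noise in the layers below its threshold.

\begin{lemma}[Achievable Rates]\label{lem_scheme}
Suppose that for every layer $j$,
\begin{align}
N_o+\sum_{i:\,L_i<B_j}\lp L_i+(1-\beta_i)^2Q_i\rp\le A_j.\label{eq_noise}
\end{align}
Then the layers simultaneously carry the rates $\half\log(B_j/A_j)$ for their owners, and user $i$ needs power at most
\begin{align}
\beta_i^2Q_i+L_i+\sum_{j\text{ owned by }i,\ B_j>L_i}B_j.\label{eq_power}
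\end{align}
\end{lemma}
\begin{IEEEproof}
Raise each $A_j$ and lower each $B_j$ by an arbitrarily small amount. This makes \eqref{eq_noise} strict and absorbs $o(1)$ terms in the power. Apply Lemma~\ref{lem_chain} to all $A_j$, $B_j$ and nonzero $L_i$.

\emph{Encoding.} The codebook of layer $j$ is $\Lambda_{A_j}\cap\mcal V_{B_j}$, of rate $\half\log(B_j/A_j)+o(1)$. Let $\mb v_j$ be the codeword to be sent. Let $\mb c_i$ be the sum of user $i$'s codewords in the layers with $B_j\le L_i$, and $\mb c_i'$ the sum of its other codewords. With an independent dither $\mb d_i\sim\mathrm{Unif}(\mcal V_{L_i})$, user $i$ sends
\begin{align*}
\mb x_i=-\beta_i\mb s_i+\mb e_i+\mb c_i'-\E\mb c_i',\qquad
\mb e_i:=\left[\mb c_i-(1-\beta_i)\mb s_i-\mb d_i\right]\bmod\Lambda_{L_i},
\end{align*}
where $\mb e_i:=\mb 0$ if $L_i=0$. Because of the dithers, the $\mb e_i$ are uniform on their Voronoi regions, and independent of each other, of the messages and of the interferences. The centered codewords are also independent. This gives \eqref{eq_power}.

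\emph{Decoding.} The receiver adds back the constants $\E\mb c_i'$, so that user $i$ contributes $(1-\beta_i)\mb s_i+\mb e_i+\mb c_i'$. Suppose that $\mb v_1,\dots,\mb v_{j-1}$ are known. If $L_i\ge B_j$, the contribution of user $i$ lies in $\mb c_i+\mb c_i'-\mb d_i+\Lambda_{B_j}$. If $L_i<B_j$, all codewords of user $i$ in layers $j,j+1,\dots$ are part of $\mb c_i'$. Every codeword above layer $j$ lies in $\Lambda_{B_j}$. After removing the known terms from these expressions, the receiver therefore has
\begin{align*}
\mb v_j+\mb z+\sum_{i:\,L_i<B_j}\lp\mb e_i+(1-\beta_i)\mb s_i\rp\pmod{\Lambda_{B_j}}.
\end{align*}
Merge the Gaussian terms with $\mb z$. By \eqref{eq_noise} and (F), rounding to $\Lambda_{A_j}$ recovers $\mb v_j$ with probability tending to one.
\end{IEEEproof}

\section{Half a Bit per User to Capacity}\label{sec_add}
Call $\beta\in[0,1]^K$ \emph{admissible} if $\beta_i^2Q_i\le P_i$ for all $i$, and put
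\begin{align*}
p_i:=P_i-\beta_i^2Q_i,\qquad q_i:=(1-\beta_i)^2Q_i,\qquad a_i:=p_i+q_i.
\end{align*}
For an ordered list $\pi=(i_1,\dots,i_m)$ of distinct users, let $t_k:=N_o+\sum_{j\le k}a_{i_j}$ and
\begin{align}
f(\pi):=\sum_{k=1}^m\half\log\lp1+\frac{p_{i_k}}{t_{k-1}}\rp
=\half\log\frac{t_m}{N_o}-\sum_{k=1}^m\half\log\lp1+\frac{q_{i_k}}{t_{k-1}+p_{i_k}}\rp.\label{eq_f}
\end{align}
By the first form, $f$ is nonincreasing in each $q_i$. By the second, it is nondecreasing in each $p_i$.

\begin{lemma}[Outer Bounds]\label{lem_outer}
Let $\mcal O(\beta)$ be the set of $R\ge0$ such that $\sum_{i\in\pi}R_i\le f(\pi)$ for every list $\pi$. Then $\mcal C\subseteq\mcal O:=\bigcup_\beta\mcal O(\beta)$, the union being over admissible $\beta$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_outer}. We follow the chain-rule argument of \cite{Wang}, but keep the correlation between each input and its interference. For two users and one interference, this is done in \cite[Theorem 2]{YLSP}.
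\end{IEEEproof}

For vectors $p,q\ge0$, let $T_i:=N_o+\sum_{j>i}(p_j+q_j)$ and
\begin{align*}
\Rup_k(p,q):=\sum_{i=k}^K\half\log\lp1+\frac{p_i}{T_i}\rp,\qquad
\Rlo_k(p,q):=\sum_{i=k}^K\half\log^+\frac{p_i}{T_i}.
\end{align*}

\begin{lemma}[Inner Bounds]\label{lem_inner}
Let $\beta$ be admissible, and relabel the users so that $p_1\ge\dots\ge p_K$. Every $R\ge0$ with $\sum_{i\ge k}R_i\le\Rlo_k(p,q)$ for all $k$ is achievable.
\end{lemma}
\begin{IEEEproof}
Take $L_i=p_i$, and consider the intervals $[T_i,p_i]$ with $p_i>T_i$. They do not overlap, since $T_{i'}>p_i$ for $i'<i$. Cut them into layers and hand these out from the bottom, to users $K,K-1,\dots,1$ in turn, until each has its rate. By the $k$-th inequality, user $k$ receives only layers below $p_k$. So \eqref{eq_power} equals $P_k$. For a layer inside $[T_i,p_i]$, only users $j>i$ appear in \eqref{eq_noise}, and so \eqref{eq_noise} holds.
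\end{IEEEproof}

\begin{theorem}[Gap in Rate]\label{thm_add}
For all channel parameters the following hold.
\begin{itemize}
\item[(a)] For each admissible $\beta$, in the labeling of Lemma~\ref{lem_inner}, the outer and inner bounds on $\sum_{i\ge k}R_i$ differ by at most $(K-k+1)/2$ bits. Every point of $\mcal O$ becomes achievable after its coordinates are lowered by at most $K/2$ bits in total.
\item[(b)] Keep the original labeling and put $Q_i^-:=((\sqrt{Q_i}-\sqrt{P_i})^+)^2$. The inequalities $\sum_{i\ge k}R_i\le\Rup_k(P,Q^-)$ form an outer bound, and the inequalities $\sum_{i\ge k}R_i\le\Rlo_k(P,Q)$ form an inner bound. These parameter-free bounds differ by less than $0.93\,(K-k+1)$ bits.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
(a) The list $(K,K-1,\dots,k)$ has $f=\Rup_k(p,q)$, and $\log(1+x)-\log^+x\le1$. This proves the first claim. Given $R\in\mcal O(\beta)$, lower $R_k$ for $k=K,\dots,1$ in turn, by the least amount that makes the $k$-th inner inequality hold. The total reduction equals the original excess in the last inequality that needed a reduction. This is at most $K/2$.

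(b) Every admissible $\beta$ has $p_i\le P_i$ and $q_i\ge Q_i^-$, so the outer bound follows from the monotonicity of $f$. The inner bound is Lemma~\ref{lem_inner} with $\beta=0$. With $c=(3+\sqrt5)/2$ we have $x^2+(x+y)^2\le c(x^2+y^2)$, and hence $P_i+Q_i\le c(P_i+Q_i^-)$. Corresponding summands therefore differ by at most $\half\log(1+c)<0.93$.
\end{IEEEproof}

\begin{remark}\label{rem_wang}
The region $\mcal O$ is contained in the outer bound of \cite{Wang}. Indeed, Cauchy--Schwarz gives $(T_i+p_i+q_i)(\beta_i^2Q_i+T_i+p_i)\ge(T_i+p_i)Q_i$. By \eqref{eq_f},
\begin{align*}
\Rup_k(p,q)\le\half\log\frac{T_k+P_k}{N_o}-\sum_{i>k}\half\log^+\frac{Q_i}{T_i+P_i}.
\end{align*}
Raising each $T_i$ to $N_o+2\sum_{j>i}(P_j+Q_j)$ turns the right-hand side into the bound of \cite{Wang}.
\end{remark}

\section{Constant Power Gap to Capacity}\label{sec_pow}
A good choice of list makes the outer bound resemble a clean MAC whose noise level increases with the power in use.

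\begin{definition}[Effective Noise]\label{def_G}
Fix an admissible $\beta$ and let $t_0=N_o$. At step $k=1,2,\dots$, among the users with $q_i>0$ not yet chosen, choose a user $i_k$ minimizing $p_i(t_{k-1}+a_i)/q_i$. Call the minimum $M_k$, and put $t_k=t_{k-1}+a_{i_k}$. The $M_k$ are nondecreasing. For $m,x\ge0$ define
\begin{align*}
H(m):=\{i_k:M_k\le m\},\qquad \ell(m):=m+N_o+\sum_{i\in H(m)}a_i,\qquad
G(x):=\frac{1}{2\ln2}\int_0^x\frac{dm}{\ell(m)}.
\end{align*}
Let $\mcal G(\beta)$ be the set of $R\ge0$ with $\sum_{i\in S}R_i\le G\lp\sum_{i\in S}p_i\rp$ for every set $S$ of users.
\end{definition}

Without interference, $G(x)=\half\log(1+x/N_o)$ and $\mcal G(\beta)$ is the usual capacity region.

\begin{lemma}[Outer Bounds]\label{lem_Gouter}
$\mcal O(\beta)\subseteq\mcal G(\beta)$.
\end{lemma}
\begin{IEEEproof}
Let $x=\sum_{i\in S}p_i$ and $H(x)=\{i_1,\dots,i_n\}$. Since $M_k=p_{i_k}t_k/q_{i_k}$, we have $(M_k+t_k)/(M_k+t_{k-1})=t_k/(t_{k-1}+p_{i_k})$. Integrating between the jumps of $\ell$,
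\begin{align*}
G(x)&=\half\log\frac{x+t_n}{N_o}-\sum_{k=1}^n\half\log\frac{M_k+t_k}{M_k+t_{k-1}}\\
&=f(i_1,\dots,i_n)+\half\log\lp1+\frac x{t_n}\rp.
\end{align*}
Append the users of $S\setminus H(x)$ to the list $(i_1,\dots,i_n)$. This adds at most $\half\log(1+x/t_n)$ to $f$, as one sees by lowering their $q_i$ to zero. The new list contains $S$.
\end{IEEEproof}

\begin{lemma}[Inner Bounds]\label{lem_Ginner}
$\mcal G(\beta)\subseteq\mcal C(20P)$, where $N_o$ and the $Q_i$ are unchanged.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_pow}.
\end{IEEEproof}

\begin{theorem}[Gap in Power]\label{thm_pow}
For every $K$ and all channel parameters, $\mcal G:=\bigcup_\beta\mcal G(\beta)$ satisfies
\begin{align*}
\tfrac1{20}\,\mcal G\subseteq\mcal C(P)\subseteq\mcal G\subseteq\mcal C(20P).
\end{align*}
\end{theorem}
\begin{IEEEproof}
The last two inclusions follow from Lemmas~\ref{lem_outer}, \ref{lem_Gouter} and~\ref{lem_Ginner}. For the first, transmit with powers $20P$ during one twentieth of the time.
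\end{IEEEproof}

\section{Exact Capacity under Strong Interference}\label{sec_exact}
For positive powers, let $L$ be the unique solution of $\sum_i(\sqrt{LP_i}-P_i)^+=N_o$, and define
\begin{align*}
\tau_i:=(\sqrt{LP_i}-P_i)^+,\qquad
\kappa_i:=\frac{\tau_i}{P_i+\tau_i}=\lp1-\sqrt{P_i/L}\rp^+,\qquad
C_\infty:=\half\log\frac1\kappa,
\end{align*}
where $\kappa:=\sum_i\kappa_i$. Note that $\kappa\le1/\SNR_K$. Write $Q_\Sigma:=\sum_iQ_i$.

\begin{lemma}[Outer Bounds]\label{lem_entropy}
Fix $K$, the $P_i$ and $N_o$, with $\SNR_K\ge37^2=1369$. As $\min_iQ_i\to\infty$,
\begin{align}
h(\mb y|W)\ge\gamma(Q_\Sigma)-C_\infty-o(1),\label{eq_entropy}
\end{align}
uniformly over all block lengths and all encoders obeying the power constraints.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_entropy}.
\end{IEEEproof}

\begin{lemma}[Inner Bounds]\label{lem_single}
For all $Q_i$, every $R\ge0$ with $\sum_iR_i\le C_\infty$ is achievable.
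\end{lemma}
\begin{IEEEproof}
This is the scheme of \cite{PZEK}, written for $K$ arbitrary powers. We may assume $\kappa<1$. By time sharing, it suffices to serve one user. Fix $A\in(\kappa L,L)$. That user takes a codeword $\mb c_i\in\Lambda_A\cap\mcal V_L$, and the others take $\mb c_i=\mb 0$. Each user sends $(1-\kappa_i)\mb e_i$, where $\mb e_i=[\mb c_i-\mb s_i-\mb d_i]\bmod\Lambda_L$ and $\mb d_i$ is a dither. Its power is at most $(1-\kappa_i)^2L\le P_i$. Then
\begin{align*}
\mb y+\sum_i\mb d_i=\sum_i\mb c_i+\mb z-\sum_i\kappa_i\mb e_i\pmod{\Lambda_L}.
\end{align*}
Since $\tau_i=L\kappa_i(1-\kappa_i)$, we have $N_o+L\sum_i\kappa_i^2=\kappa L<A$. By (F), the rate $\half\log(L/A)$ is achievable. Let $A\downarrow\kappa L$.
\end{IEEEproof}

\begin{theorem}[Capacity under Strong Interference]\label{thm_exact}
Let $\SNR_K\ge1369$. As $\min_iQ_i\to\infty$, the capacity region converges to $\{R\ge0:\sum_iR_i\le C_\infty\}$. For equal powers,
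\begin{align*}
C_\infty=\half\log\lp\frac1K+\SNR\rp.
\end{align*}
\end{theorem}
\begin{IEEEproof}
By Fano's inequality the sum rate is at most $h(\mb y)-h(\mb y|W)+\epsilon_N$, where $\epsilon_N\to0$. Since $\|\mb y\|\le\sqrt{Q_\Sigma}+O(1)$, we have $h(\mb y)\le\gamma(Q_\Sigma)+o(1)$. Now apply Lemmas~\ref{lem_entropy} and~\ref{lem_single}. For equal powers, $\tau_i=N_o/K$.
\end{IEEEproof}

\begin{remark}
For $K=2$ and $\sqrt{P_1P_2}-P_2<N_o$, the case left open in \cite{PZEK}, the formula reads
\begin{align*}
C_\infty=\half\log\frac{P_1+P_2+N_o}{2N_o+(\sqrt{P_1}-\sqrt{P_2})^2}.
\end{align*}
This is the rate achieved there. Some lower bound on the SNR is needed in Theorem~\ref{thm_exact}, since $C_\infty$ can be negative.
\end{remark}

The loss identified by Lemma~\ref{lem_entropy} can recur at many signal levels of the same channel.

\begin{theorem}[The Linear Order Is Necessary]\label{thm_lin}
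For every $K\ge3$ there is a $K$-user channel on which the largest sum rate in $\mcal O$ exceeds the sum capacity by at least $2\cdot10^{-4}\lfloor K/3\rfloor$ bits. By Remark~\ref{rem_wang}, the same holds for the outer bound of \cite{Wang}.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_lin}.
\end{IEEEproof}

\section{Conclusion}\label{sec_end}
A single lattice chain achieves the capacity region of the $K$-user dirty MAC to within half a bit per user, and to within a factor of $20$ in power. Under strong interference, a single lattice is exactly optimal once every SNR exceeds a threshold that does not depend on $K$.

Two questions are not settled here. The first is the capacity under strong interference when $\SNR_K<1369$. The second is whether a different outer bound gives an additive gap of $o(K)$ for all parameters. The proof of Theorem~\ref{thm_lin} shows that such a bound would have to detect the difference between $\half+\SNR$ and $1+\SNR$ at each of many signal levels.

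\begin{thebibliography}{99}
\bibitem{Costa83} M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.
\bibitem{PZEK} T.~Philosof, R.~Zamir, U.~Erez, and A.~Khisti, ``Lattice strategies for the dirty multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:0904.1892.
\bibitem{Wang} I.-H. Wang, ``Distributed interference cancellation in multiple access channels,'' arXiv:1011.3588, 2010 (the version quoted here). See also ``Approximate capacity of the dirty multiple-access channel with partial state information at the encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~2781--2787, 2012.
\bibitem{ZG} J.~Zhu and M.~Gastpar, ``Gaussian multiple access via compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~2678--2695, 2017.
\bibitem{KKE} A.~Khina, Y.~Kochman, and U.~Erez, ``The dirty MIMO multiple-access channel,'' arXiv:1510.08018.
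\bibitem{KL} S.~Kotagiri and J.~N. Laneman, ``Multiaccess channels with state known to some encoders and independent messages,'' \emph{EURASIP J. Wireless Commun. Netw.}, article 450680, 2008.
\bibitem{YLSP} W.~Yang, Y.~Liang, S.~Shamai, and H.~V. Poor, ``State-dependent Gaussian multiple access channels: New outer bounds and capacity results,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018; arXiv:1705.01640.
\bibitem{BPT} G.~Bresler, A.~Parekh, and D.~Tse, ``The approximate capacity of the many-to-one and one-to-many Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{NCL} W.~Nam, S.-Y. Chung, and Y.~H. Lee, ``Nested lattice codes for Gaussian relay networks with interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:0902.2436.
\bibitem{Edmonds} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970.
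\bibitem{Blachman} N.~M. Blachman, ``The convolution inequality for entropy powers,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, 1965.
\bibitem{Costa85} M.~H.~M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{LDWR} J.~Leiner, B.~Duan, L.~Wasserman, and A.~Ramdas, ``Data fission: Splitting a single data point,'' arXiv:2112.11079.
\bibitem{ZY} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem_outer}}\label{app_outer}
We may assume $\E[\mb x_i|\Theta]=\mb 0$, because the receiver can add this mean itself. Then $\mb u_1,\dots,\mb u_K,\mb z$ are orthogonal. For a given code, put
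\begin{align*}
\beta_i=-\ip{\mb x_i}{\mb s_i}/Q_i,\qquad p_i=\|\mb x_i+\beta_i\mb s_i\|^2,\qquad q_i=(1-\beta_i)^2Q_i,
\end{align*}
with $\beta_i=0$ if $Q_i=0$. Then $p_i\le P_i-\beta_i^2Q_i$, $\|\mb u_i\|^2=p_i+q_i$, and $\ip{\mb u_i}{\mb s_i}^2=q_iQ_i$.

For a list $\pi=(i_1,\dots,i_m)$, let $\mb y_k=\mb z+\sum_{j\le k}\mb u_{i_j}$, so that $\|\mb y_k\|^2=t_k$. Given $\Theta$, the output $\mb y$ is obtained from $\mb y_m$ by adding signals independent of $\mb y_m$ and of the listed messages. Fano's inequality and data processing give
\begin{align*}
\sum_{i\in\pi}R_i-\epsilon_N\le h(\mb y_m)-h(\mb y_m|W)\le\gamma(t_m)-h(\mb y_m|W),
\end{align*}
with $\epsilon_N\to0$. Since $\mb u_{i_k}$ is a function of $(\mb s_{i_k},W)$, \eqref{eq_corr} gives
\begin{align*}
h(\mb y_k|W)-h(\mb y_{k-1}|W)=I(\mb s_{i_k};\mb y_k|W)\ge\half\log\frac{t_k}{t_k-q_{i_k}}.
\end{align*}
Summing over $k$ and using \eqref{eq_f}, we get $\sum_{i\in\pi}R_i-\epsilon_N\le f(\pi)$.

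Now replace each $\beta_i$ by the nearest point of $[0,1]$, and raise $p_i$ to $P_i-\beta_i^2Q_i$. No $q_i$ increases and no $p_i$ decreases, so the inequalities persist. The admissible set is compact, and a convergent subsequence of the vectors $\beta$ completes the proof.

\section{Proof of Lemma~\ref{lem_Ginner}}\label{app_pow}
Since $G$ is increasing and concave with $G(0)=0$, the region $\mcal G(\beta)$ is a polymatroid. By \cite{Edmonds}, each of its points is dominated by a convex combination of points of the form
\begin{align}
R_i=\frac1{2\ln2}\int_{\mcal B_i}\frac{dm}{\ell(m)},\label{eq_vertex}
\end{align}
where the $\mcal B_i$ are intervals of lengths $p_i$ that partition $[0,\sum_ip_i)$. It suffices to achieve \eqref{eq_vertex}. We do so by time sharing among finitely many instances of Lemma~\ref{lem_scheme}.

{\flushleft 1) \emph{Layers.}}
For $n\in\mathbb Z$, let $\mcal J_n=\{m\in[0,\sum_ip_i):2^{n-1}\le\ell(m)<2^n\}$. Only the finitely many nonempty $\mcal J_n$ are considered. They are consecutive intervals. Put
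\begin{align}
\theta_{n,i}:=\frac1{\ln2}\int_{\mcal J_n\cap\mcal B_i}\frac{dm}{\ell(m)}\le\frac{2\,|\mcal J_n\cap\mcal B_i|}{2^n\ln2},\qquad\theta_n:=\sum_i\theta_{n,i}.\label{eq_theta}
\end{align}
As $\ell(m)-m$ is nondecreasing, $\theta_n\le\frac1{\ln2}\int_{2^{n-1}}^{2^n}dt/t=1$.

Let the time-sharing variable $\omega$ be uniform on $[0,1)$. Layer $n$ is $[2^n,2^{n+1}]$, and it is \emph{open} when $\omega<\theta_n$. Its owner is determined by splitting $[0,\theta_n)$ into pieces of lengths $\theta_{n,i}$. An open layer carries half a bit, so user $i$ gets $\half\sum_n\theta_{n,i}$, which equals \eqref{eq_vertex}. By \eqref{eq_theta}, the last term of \eqref{eq_power} has mean at most
\begin{align}
\sum_n\theta_{n,i}2^{n+1}\le\frac{4p_i}{\ln2}.\label{eq_send}
\end{align}

{\flushleft 2) \emph{Thresholds.}}
Say that user $i$ \emph{guards} layer $n$ if $i\notin H(m)$ for all $m\in\mcal J_n$. The sets $H(m)$ increase with $m$. Hence the users that do not guard layer $n$ satisfy $N_o+\sum q_i\le2^n$.

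Given $\omega$, let $B$ be the largest value of $2^{n+1}$ over the open layers guarded by user $i$, with $B=0$ if there is none. User $i$ increases its subtraction fraction from $\beta_i$ so that the standard deviation of its remaining interference falls from $\sqrt{q_i}$ to $\sqrt{q_i}-r_i$, where
\begin{align*}
(L_i,r_i)=\begin{cases}(0,\ \sqrt{q_i}),&B\ge\frac34q_i,\\(B,\ \sqrt{q_i}-\sqrt{q_i-B}),&B<\frac34q_i.\end{cases}
\end{align*}
In the first case the user contributes nothing to \eqref{eq_noise}. In the second it contributes at most $q_i$, and only in layers that it does not guard. So \eqref{eq_noise} holds for every open layer.

Put $c_i=L_i+r_i^2$. In the second case $c_i=2q_i-2\sqrt{q_i(q_i-B)}$. This is convex in $B$, vanishes at $B=0$, and equals $q_i$ at $B=\frac34q_i$. So in both cases
\begin{align*}
c_i\le\min\{q_i,\tfrac43B\}.
\end{align*}

{\flushleft 3) \emph{Power.}}
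If $q_i=0$ then $c_i=0$, so let $q_i>0$. For $i\notin H(m)$, the rule in Definition~\ref{def_G} gives $mq_i\le p_i(\ell(m)-m+a_i)$, that is, $m\le p_i(1+\ell(m)/a_i)$. Thus every layer $n$ guarded by user $i$ satisfies
\begin{align}
\sum_{n'\le n}|\mcal J_{n'}|=\sup\mcal J_n\le p_i\lp1+2^n/q_i\rp.\label{eq_guard}
\end{align}
Call a guarded layer \emph{low} if $2^n<\frac38q_i$, and \emph{high} otherwise. Let $\mu$ be the sum of $|\mcal J_n|$ over the low layers. By \eqref{eq_guard}, $\mu\le\frac{11}8p_i$.

Let $n^*$ be a high layer with the largest $\theta_n$, and put $\alpha=3q_i/(8\cdot2^{n^*})\le1$. All layers use the same $\omega$, so some high layer is open exactly when $n^*$ is. By \eqref{eq_theta},
\begin{align*}
\E c_i\le\sum_{n\text{ low}}\theta_n\cdot\tfrac43\,2^{n+1}+\theta_{n^*}q_i\le\frac{16}{3\ln2}\lp\mu+\alpha|\mcal J_{n^*}|\rp.
\end{align*}
By \eqref{eq_guard} at $n^*$,
\begin{align*}
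\mu+\alpha|\mcal J_{n^*}|=(1-\alpha)\mu+\alpha(\mu+|\mcal J_{n^*}|)\le(1-\alpha)\tfrac{11}8p_i+\alpha p_i+\tfrac38p_i\le\tfrac74p_i.
\end{align*}
If there is no high layer, the terms with $n^*$ are absent. In either case $\E c_i\le28p_i/(3\ln2)$.

Finally, $(\beta_i\sqrt{Q_i}+r_i)^2\le20\beta_i^2Q_i+\frac{20}{19}r_i^2$. With \eqref{eq_power} and \eqref{eq_send}, the mean power of user $i$ is at most
\begin{align*}
20\beta_i^2Q_i+\lp\frac{20}{19}\cdot\frac{28}{3\ln2}+\frac4{\ln2}\rp p_i\le20\beta_i^2Q_i+19.95\,p_i\le20P_i.
\end{align*}

\section{Proof of Lemma~\ref{lem_entropy}}\label{app_entropy}
In this appendix, all densities, entropies, mutual informations, conditional expectations and independence statements are conditional on $W$. Norms and inner products are averaged over $W$ as well.

If $\mb a$ has density $\varphi$, its \emph{score} is $\brho(\mb a)=\nabla\ln\varphi(\mb a)$, and $\J(\mb a):=\|\brho(\mb a)\|^2$. We only take scores of vectors that have a finite second moment and an independent white Gaussian summand. Such scores have mean zero and $0<\J<\infty$. We use three facts.
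\begin{itemize}
\item[(i)] If $\mb b$ is independent of $\mb a$, then $\E[\brho(\mb a)|\mb a+\mb b]=\brho(\mb a+\mb b)$ \cite{Blachman}. The score of $\mb g\sim\mcal N(0,tI)$ is $-\mb g/t$.
\item[(ii)] If $\mb g\sim\mcal N(0,tI)$ is independent of $\mb a$, then $h(\mb a+\mb g)\le h(\mb a)+\half\log(1+t\J(\mb a))$. Indeed, the entropy power of $\mb a+\mb g$ is concave in $t$ \cite{Costa85}, de Bruijn's identity gives its slope at $t=0$, and Jensen's inequality handles the average over $W$. This concavity is also used in the converses of \cite{PW,YLSP}.
\item[(iii)] Let $\mb s,\mb s'$ be independent white Gaussians of variances $Q,Q'$, and let $\|\mb b-\mb s-\mb s'\|\le r$. Then
\begin{align*}
I(\mb s';\mb b)\ge\gamma(Q+Q')-\gamma(Q)-\log(1+r/\sqrt Q).
\end{align*}
This holds because $\|\mb s'-\frac{Q'}{Q+Q'}\mb b\|\le\sqrt{\frac{QQ'}{Q+Q'}}\,(1+r/\sqrt Q)$.
\end{itemize}

Here is the plan. In the scheme of Lemma~\ref{lem_single}, the output is a point of a lattice coset plus $K$ independent offsets. For a general code, we \emph{define} the offsets by scores. An error $\Delta$ then measures how far the remainder is from behaving like a decodable lattice point. We show that $\Delta$ adds more to $h(\mb y)$ than it can save.

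{\flushleft 1) \emph{Splitting the noise.}}
Let $\mb y'$ be the output with the users having $\tau_i=0$ deleted. Then $h(\mb y)-h(\mb y')$ is the information that $\mb y$ carries about the deleted interferences. By (iii), it is at least $\gamma(Q_\Sigma)-\gamma(\sum_{i:\tau_i>0}Q_i)-o(1)$. The deletion does not change $C_\infty$, so we may assume that all $\tau_i>0$.

Write $\mb z=\sum_i\mb z_i$ with independent $\mb z_i\sim\mcal N(0,\tau_iI)$, and put
\begin{align*}
\mb v_i=\mb x_i+\mb z_i,\quad\mb y_i=\mb s_i+\mb v_i,\quad\nu_i=1/\J(\mb y_i),\quad\mb n_i=-\nu_i\brho(\mb y_i),\quad\zeta_i=\|\E[\mb v_i|\mb y_i]\|.
\end{align*}
The $\mb y_i$ are independent and sum to $\mb y$. The $\mb n_i$ are orthogonal, with $\|\mb n_i\|^2=\nu_i$.

By (i), $\E[\mb z_i|\mb y_i]=(\tau_i/\nu_i)\mb n_i$. Hence $\ip{\mb n_i}{\mb z_i}=\tau_i$ and $\|\mb n_i-\mb z_i\|^2=\nu_i-\tau_i$. In particular $\nu_i\ge\tau_i$, and by Cauchy--Schwarz,
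\begin{align}
\|\mb n_i-\mb v_i\|^2\le\lp\sqrt{\nu_i-\tau_i}+\sqrt{P_i}\rp^2\le\nu_i\lp1+P_i/\tau_i\rp=\nu_i/\kappa_i.\label{eq_cell}
\end{align}
Since $h(\mb s_i|\mb y_i)=h(\mb v_i|\mb y_i)$, we also have
\begin{align}
h(\mb y_i)=h(\mb s_i)+h(\mb y_i|\mb s_i)-h(\mb s_i|\mb y_i)\ge\gamma(Q_i)+\gamma(\tau_i)-\gamma(P_i+\tau_i-\zeta_i^2).\label{eq_one}
\end{align}

Suppose that $\nu_i>P_i$ for some $i$. Add independent $\mcal N(0,P_iI)$ noise to $\mb y_i$. By (ii), this raises the entropy by at most $\half$. By the argument for \eqref{eq_one}, the new entropy is at least $\gamma(Q_i)+\gamma(\tau_i+P_i)-\gamma(\tau_i+2P_i)\ge\gamma(Q_i)-\half$. So $h(\mb y_i)\ge\gamma(Q_i)-1$. By (iii),
\begin{align*}
h(\mb y)-h(\mb y_i)\ge I\Big(\sum_{j\ne i}\mb s_j;\mb y\Big)\ge\gamma(Q_\Sigma)-\gamma(Q_i)-o(1).
\end{align*}
Since $C_\infty>1$, \eqref{eq_entropy} follows in this case. From now on we may therefore assume that $\nu:=\sum_i\nu_i\le\sum_iP_i$.

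{\flushleft 2) \emph{Two noisy views of the output.}}
Let $\mb n=\sum_i\mb n_i$ and $\blam=\mb y-\mb n$. With an independent $\mb g\sim\mcal N(0,2\nu I)$, put
\begin{align*}
\mb y_+=\mb y+\mb g,\qquad\mb y_-=\mb y-\mb g/2,\qquad\mb n_\pm=\mb y_\pm-\blam,\qquad\brho_\pm=\brho(\mb y_\pm).
\end{align*}
(In statistics this device splits one Gaussian observation into two independent ones \cite{LDWR}.) We have $\|\mb n_+\|^2=3\nu$, $\|\mb n_-\|^2=\frac32\nu$ and $\ip{\mb n_+}{\mb n_-}=0$. By (i),
\begin{align}
\E[\mb n_i|\mb y_\pm]=-\nu_i\brho_\pm,\qquad\E[\mb g|\mb y_+]=-2\nu\brho_+,\qquad\E[\mb g|\mb y_-]=\nu\brho_-.\label{eq_scores}
\end{align}
Thus $\E[\mb n_+|\mb y_-]=\mb 0$ and $\E[\mb n_-|\mb y_-]=-\frac32\nu\brho_-$.

Let $\psi(\mb y_-)=\E[\blam|\mb y_-]$. The error $\blam-\psi(\mb y_-)=\E[\mb n_-|\mb y_-]-\mb n_-$ is orthogonal to $\mb n_+$. Therefore
\begin{align}
\delta:=\|\blam-\psi(\mb y_-)\|^2=\tfrac32\nu-\tfrac94\nu^2\J(\mb y_-),\qquad\|\mb y_+-\psi(\mb y_-)\|^2=3\nu+\delta.\label{eq_delta}
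\end{align}
Also $\J(\mb y)\le1/\nu$, because $\E[\mb n|\mb y]=-\nu\brho(\mb y)$.

The pair $(\blam,\mb y_+)$ has the same law as $(\blam,\mb y_-+\mb g')$, where $\mb g'\sim\mcal N(0,\frac32\nu I)$ is independent. Two applications of (ii) give
\begin{align*}
h(\mb y_-)\le h(\mb y)+\half\log\frac32,\qquad h(\mb y_+)\le h(\mb y_-)+\half\log\lp2-\frac{2\delta}{3\nu}\rp.
\end{align*}
A linear change of variables gives $h(\mb y_+,\mb y_-)=h(\mb y)+\gamma(\frac92\nu)$. Hence
\begin{align}
I(\mb y_+;\mb y_-)\le h(\mb y)-\gamma(\nu)+\half\log\lp1-\frac\delta{3\nu}\rp\le h(\mb y)-\gamma(\nu)-\frac{\delta\log\ee}{6\nu}.\label{eq_upper}
\end{align}

{\flushleft 3) \emph{Resampling one view.}}
As in the copy construction of \cite{ZY}, draw $\tilde{\mb y}$ from the conditional law of $\mb y_-$ given $\mb y_+$, independently of everything else given $\mb y_+$. Then $(\mb y_+,\tilde{\mb y})$ has the law of $(\mb y_+,\mb y_-)$. Put
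\begin{align*}
\mb e=\blam-\psi(\tilde{\mb y}),\qquad\Delta=\|\mb e\|^2,\qquad\Delta_i=\|\E[\mb e|\mb y_i]\|^2.
\end{align*}
Since $\mb e$ has mean zero and the $\mb y_i$ are independent, Bessel's inequality gives $\sum_i\Delta_i\le\Delta$. Moreover $\Delta\ge\delta$. Indeed, $\psi(\tilde{\mb y})$ is a randomized estimate of $\blam$ from $\mb y_+$, and $\mb y_+$ is a stochastically degraded version of $\mb y_-$.

The vector $\mb e+\mb n_+=\mb y_+-\psi(\tilde{\mb y})$ is a function of $(\mb y_+,\tilde{\mb y})$. Let $\eta=1+\ip{\mb e+\mb n_+}{\brho_+}$. By \eqref{eq_scores}, the inner products of this vector with $\mb n_i$ and with $\mb g$ are $(1-\eta)\nu_i$ and $2(1-\eta)\nu$. So $\ip{\mb e}{\mb n_i}=-\eta\nu_i$ and $\ip{\mb e}{\mb g}=-2\eta\nu$. By \eqref{eq_delta},
\begin{align*}
3\nu+\delta=\|\mb e+\mb n_+\|^2=\Delta-6\eta\nu+3\nu.
\end{align*}
Thus $\eta=(\Delta-\delta)/(6\nu)\ge0$, and
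\begin{align}
\ip{\mb e}{\mb n_i}\le0,\qquad\ip{\mb e}{\mb g}=-(\Delta-\delta)/3.\label{eq_inner}
\end{align}

Let $Y=(\mb y_1,\dots,\mb y_K)$. Then $\mb g$ is independent of $Y$, and $\mb e$ is a function of $(Y,\tilde{\mb y})$. By \eqref{eq_corr} and \eqref{eq_inner},
\begin{align*}
I(\mb g;\tilde{\mb y}|Y)\ge I(\mb g;\mb e)\ge\frac{(\Delta-\delta)^2\log\ee}{36\nu\Delta}\ge\frac{(\Delta-2\delta)\log\ee}{36\nu}.
\end{align*}
The resulting bound is trivially true if $\Delta=0$. Now
\begin{align*}
I(\mb y_+;\mb y_-)=I(Y,\mb g;\tilde{\mb y})=I(Y;\tilde{\mb y})+I(\mb g;\tilde{\mb y}|Y).
\end{align*}
Together with \eqref{eq_upper}, this gives
\begin{align}
h(\mb y)\ge\gamma(\nu)+\frac{\Delta\log\ee}{36\nu}+I(Y;\tilde{\mb y}).\label{eq_key}
\end{align}

{\flushleft 4) \emph{A lower bound on $I(Y;\tilde{\mb y})$.}}
Fix $i$, let $Y_{-i}=(\mb y_j)_{j\ne i}$, and put
\begin{align*}
\mb o_i:=\psi(\tilde{\mb y})-\sum_{j\ne i}(\mb y_j-\mb n_j)=\mb y_i-\mb n_i-\mb e.
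\end{align*}
This is a function of $(\tilde{\mb y},Y_{-i})$, and $\mb y_i$ is independent of $Y_{-i}$. So $I(Y;\tilde{\mb y})\ge I(Y_{-i};\tilde{\mb y})+I(\mb y_i;\mb o_i)$.

We have $\|\tilde{\mb y}-\sum_j\mb s_j\|=O(1)$, because $\|\tilde{\mb y}-\mb y_+\|^2=\frac92\nu$ and $\nu$ is bounded. Data processing along $\sum_{j\ne i}\mb s_j\to Y_{-i}\to\tilde{\mb y}$ and (iii) now give
\begin{align}
I(Y;\tilde{\mb y})\ge\gamma(Q_\Sigma)-\gamma(Q_i)+I(\mb y_i;\mb o_i)-o(1).\label{eq_chain}
\end{align}

We bound $I(\mb y_i;\mb o_i)$ in two ways. First, $\|\mb y_i-\mb o_i\|^2\le\nu_i+\Delta$ by \eqref{eq_inner}. With $\xi_i:=\zeta_i^2/(P_i+\tau_i)$, \eqref{eq_one} gives
\begin{align}
I(\mb y_i;\mb o_i)\ge\gamma(Q_i)-\gamma\lp(\nu_i+\Delta)(1-\xi_i)/\kappa_i\rp.\label{eq_first}
\end{align}
Second, $(\mb s_i,\mb v_i)$ is independent of $(\mb e,\mb o_i)$ given $\mb y_i$. Hence $I(\mb y_i;\mb o_i)\ge I(\mb s_i;\mb o_i)$ and $|\ip{\mb e}{\mb v_i}|\le\zeta_i\sqrt{\Delta_i}$. Since $\mb s_i-\mb o_i=(\mb n_i-\mb v_i)+\mb e$, \eqref{eq_cell} and \eqref{eq_inner} give
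\begin{align}
I(\mb y_i;\mb o_i)\ge\gamma(Q_i)-\gamma\lp\nu_i/\kappa_i+\Delta+2\zeta_i\sqrt{\Delta_i}\rp.\label{eq_second}
\end{align}

{\flushleft 5) \emph{Combining the bounds.}}
Write the stronger of \eqref{eq_first} and \eqref{eq_second} as $I(\mb y_i;\mb o_i)\ge\gamma(Q_i)-\gamma(Z_i)$. If $\nu_i\xi_i\ge\Delta$, then \eqref{eq_first} gives $\kappa_iZ_i\le\nu_i$. Otherwise $\kappa_i\zeta_i^2=\tau_i\xi_i\le\nu_i\xi_i<\Delta$, and we use \eqref{eq_second}. In both cases
\begin{align*}
\kappa_iZ_i\le\nu_i+\kappa_i\Delta+2\sqrt{\kappa_i\Delta\Delta_i}.
\end{align*}
Sum over $i$, and use Cauchy--Schwarz and $\sum_i\Delta_i\le\Delta$. Since $\kappa\le37^{-2}$ implies $\kappa+2\sqrt\kappa<1/18$, we obtain
\begin{align*}
\kappa\min_iZ_i\le\nu+(\kappa+2\sqrt\kappa)\Delta\le\nu\exp\lp\frac{\Delta}{18\nu}\rp.
\end{align*}
So some $i$ has $\gamma(Z_i)\le C_\infty+\gamma(\nu)+\Delta\log\ee/(36\nu)$. Using this $i$ in \eqref{eq_chain} and substituting in \eqref{eq_key} proves \eqref{eq_entropy}. Every $o(1)$ term came from (iii), with $r$ bounded in terms of the $P_i$ and $N_o$ only. This gives the stated uniformity.

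\section{Proof of Theorem~\ref{thm_lin}}\label{app_lin}
Let $M=\lfloor K/3\rfloor$, $N_o=1$ and $P_*=1400$. We let $\epsilon\to0$ with $K$ fixed. Block $b=1,\dots,M$ has three users, with powers $\epsilon^{-3b}(\epsilon,P_*,P_*)$. Each has $Q_i=P_i/\epsilon$. Any remaining users have $P_i=Q_i=0$ and play no role. Let $T=1+\sum_i(P_i+Q_i)$.

{\flushleft 1) \emph{A point of the outer bound.}}
Take $\beta=0$. If users $i$ and $j$ come next in a list, in this order, after a total of $t$, they contribute
\begin{align*}
\half\log\frac{t+p_i+p_j-p_jq_i/(t+a_i)}{t}
\end{align*}
to $f$. Here $p_jq_i=p_iq_j$, so placing the weaker user first gives the smaller value. Hence, on each set of users, $f$ is minimized by listing them in order of increasing power.

Let $R_i$ be the term of user $i$ in the first form of \eqref{eq_f}, for the sorted list of all users. Deleting users from a list only increases the remaining terms, so $R\in\mcal O(0)$. In the second form of \eqref{eq_f}, the three users of a block subtract $\half\log\frac1\epsilon$, $\half\log\frac{P_*}{\epsilon(P_*+1)}$ and $\half\log2$, up to $o(1)$. Therefore
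\begin{align}
\sum_iR_i=\half\log T-\frac M2\log\frac{2P_*}{\epsilon^2(P_*+1)}+o(1).\label{eq_point}
\end{align}

{\flushleft 2) \emph{The sum capacity.}}
Fix a code and a block, and rescale so that the powers in this block are $\epsilon,P_*,P_*$. Call its users $0,1,2$. Let $\mb r$ be the sum of $\mb z$ and the $\mb u_i$ of all lower blocks, so that $\|\mb r\|=O(\epsilon)$. Put $\mb a=\mb r+\mb u_0$ and $\mb u=\mb u_1+\mb u_2$. The interference $\mb s_0$ has unit variance, and $\|\mb a-\mb s_0\|^2\le\epsilon(1+o(1))$. Hence
\begin{align}
h(\mb a|W)-h(\mb r|W)=I(\mb s_0;\mb a|W)\ge\half\log\frac1\epsilon-o(1).\label{eq_blockA}
\end{align}

Let $\hat{\mb y}=\mb u+\mb s_0+\mb g$, with an independent $\mb g\sim\mcal N(0,0.02\,I)$. Then
\begin{align*}
I(\mb u;\hat{\mb y}|\mb u+\mb a,W)\le\gamma(0.02+\|\mb a-\mb s_0\|^2)-\gamma(0.02)=o(1).
\end{align*}
The vector $\hat{\mb y}$ is the output of a two-user dirty MAC with noise variance $1.02$; the messages of the other users can be regarded as common randomness. Since $P_*/1.02>1369$, Lemma~\ref{lem_entropy} applies and gives
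\begin{align}
h(\mb u+\mb a|W)-h(\mb a|W)&=I(\mb u;\mb u+\mb a|W)\ge I(\mb u;\hat{\mb y}|W)-o(1)\nonumber\\
&\ge\half\log\frac{2P_*}{\epsilon(P_*+0.51)}-o(1).\label{eq_blockB}
\end{align}

Entropy differences do not depend on the scaling. Adding \eqref{eq_blockA} and \eqref{eq_blockB} over all blocks therefore gives a lower bound on $h(\mb y|W)-\gamma(1)$. Also $h(\mb y)\le\gamma(T)+o(1)$, since $\|\mb x_i\|\le\sqrt{\epsilon Q_i}$ for all $i$. All error terms are uniform in the code. By Fano's inequality, the sum capacity is at most
\begin{align*}
\half\log T-\frac M2\log\frac{2P_*}{\epsilon^2(P_*+0.51)}+o(1).
\end{align*}
This is below \eqref{eq_point} by $\frac M2\log\frac{1401}{1400.51}-o(1)$, which exceeds $2\cdot10^{-4}M$ for small $\epsilon$.

\end{document}
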